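# A short proof of the equivalence theorem for Lorentz group knot invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faria Martins attached two power series to a knot and a balanced representation of the Lorentz group. One comes from the Kontsevich integral. The other is an infinite state sum built from the Buffenoir–Roche $R$-matrix. He proved that the state sum converges $h$-adically and that the two series agree up to normalisation. We give a short proof, based on the fact that the braiding is the only intertwiner satisfying a single linear equation. The proof uses no representation theory of the quantum Lorentz group. It also covers every integer minimal spin and every matrix element.

## 1. Introduction

### The known result

Let the knot $K$ be the closure of a braid $B$. Put $q=e^{h/2}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$.

Faria Martins [FM] defined a series $X(m,p,K)$ by evaluating the Kontsevich integral in the representation of the Lorentz algebra with parameters $(m,p)$. For the balanced case $m=0$, he also defined an infinite state sum $S_B(p)$ from the $R$-matrix of Buffenoir and Roche [BR1, BR2]. His main theorem says that $S_B(p)$ converges $h$-adically and that

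$$
S_B(p)=\frac{p^2}{[p]^2}\,X(0,p,K)\qquad\text{for all }p\in\mathbb C. \tag{1}
$$

He also expressed $X(m,p,K)$ as a product of two Melvin–Morton expansions of the coloured Jones polynomial.

The original proof is the only one I know. It reduces (1) to positive integers $p$, and treats those in three stages.

1. It computes the spin-$\frac12$ coefficients of the representation from the explicit $q$-Clebsch–Gordan formula, finds a finite-dimensional subrepresentation, and shows that it is irreducible.
2. It applies Takeuchi's classification [T] to identify this subrepresentation, up to a sign automorphism, with one pulled back from a twisted tensor square of $U_q(\mathfrak{su}(2))$.
3. It checks that the pull-back matches the $R$-matrices and group-like elements, and that the sign is harmless. The details are deferred to the author's thesis.

### What is new

We replace these three stages by one observation. The representation space has a covector $\varepsilon$ such that the braiding $c$ is the *unique* intertwiner with

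$$
(\varepsilon\otimes1)\,c=q^{2(p-1)H}\otimes\varepsilon .
$$

For integer $p$, passing over one strand and under another satisfies the same equation, because the ordinary $R$-matrix is triangular. So the state sum evaluates a copy of $K$ lying beneath its mirror image.

The argument needs no classification, irreducibility, quantum double, twisted Hopf algebra, or explicit Clebsch–Gordan formula. It does not even assume that the Buffenoir–Roche formulas define a representation or satisfy the Yang–Baxter equation. No result of [FM] is used. The conclusion is also stronger than (1), which concerns one matrix element for $m=0$: we compute the whole operator for every $m\in\mathbb Z$.

### Credit for ideas

I keep two ideas from [FM]: estimating orders in $h$ through spin $\frac12$, and interpolating in $p$. The covector $\varepsilon$ is evaluation at the identity in the known induced picture of the principal series; see [JL, VY]. The over-and-under braiding is the pictorial form of the factorisation map of [RS]. The factorisation of $X$ follows [BG], as it does in [FM]. What we need of these ideas is proved below.

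## 2. Definitions and statement

We work over $\Bbbk=\mathbb C[p][[h]]$, where $p$ is an indeterminate that may later be set equal to any complex number. The series $[x]/x\in\mathbb C[x][[h]]$ has constant term $1$, and $x/[x]$ denotes its inverse. The flip of two tensor factors is written $P$.

### 2.1 Standard facts about $\mathfrak{sl}_2$

Let $U=U_h(\mathfrak{sl}_2)$. It has relations $[H,E]=E$, $[H,F]=-F$ and $[E,F]=[2H]$. The element $H$ is primitive, and

$$
\Delta E=E\otimes q^H+q^{-H}\otimes E,\qquad \Delta F=F\otimes q^H+q^{-H}\otimes F .
$$

Let $V_\alpha$ be the module of spin $\alpha$. It is free over $\Bbbk$, with standard basis $v^\alpha_i$ of weights $i=-\alpha,\dots,\alpha$. A *module* will mean a direct sum of such modules, and a *finite module* a finite direct sum. We use three textbook facts, all of which [FM] also uses.

**(A) Clebsch–Gordan coefficients** ([KR]; see [BR2, §2.1] for these conventions). Let $\iota_D^{\alpha\beta}:V_D\to V_\alpha\otimes V_\beta$ and $\pi_D^{\alpha\beta}:V_\alpha\otimes V_\beta\to V_D$ be the standard inclusions and projections. Both have matrix entries $\langle\alpha,i;\beta,k\,|\,D,\tau\rangle$. For fixed $\alpha,\beta,\tau$, these entries form an orthogonal matrix. For integer spins, with $e_\beta=(-1)^\beta\sqrt{[2\beta+1]}$, they have the symmetries

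$$
\begin{aligned}
e_\beta\,\langle\alpha,\sigma;\beta,k\,|\,D,\tau\rangle&=(-q)^{\sigma}\,e_D\,\langle\alpha,-\sigma;D,\tau\,|\,\beta,k\rangle,\\
e_\beta\,\langle\beta,k;\alpha,\sigma\,|\,D,\tau\rangle&=(-q)^{-\sigma}\,e_D\,\langle D,\tau;\alpha,-\sigma\,|\,\beta,k\rangle .
\end{aligned}\tag{2}
$$

**(B) Tangle invariants** ([RT], [K]). Finite modules give isotopy invariants of coloured framed tangles. A positive crossing, where the strand starting on the left passes over, is sent to $\check R=PR$. Here

$$
R=q^{2H\otimes H}\Big(1+\sum_{n\ge1}r_n\,(q^HE)^n\otimes(Fq^{-H})^n\Big), \tag{3}
$$

and the values of the scalars $r_n$ will not matter. Closing a strand to the right is the partial trace against $G=q^{2H}$. The long knot obtained by cutting $K$ open acts on $V_a$ as $J_a(K)/[2a+1]$, where $J_a$ is the framed coloured Jones polynomial.

**(C) The Kontsevich integral** ([BN], [LM], [K, Ch. XX]). The framed Kontsevich integral $Z(K)=\sum_n Z_n(K)$, normalised to take the wheels value on the unknot, is group-like. The mirror image $K^*$ satisfies $Z_n(K^*)=(-1)^nZ_n(K)$.

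An invariant symmetric tensor $t\in\mathfrak g\otimes\mathfrak g$ gives a weight system $\varphi_t$ with values in the centre of $U(\mathfrak g)$. Write $Z_t(K)=\sum_n h^n\varphi_t(Z_n(K))$. For classical $\mathfrak{sl}_2$ and

$$
t=E\otimes F+F\otimes E+2H\otimes H,
$$

the element $Z_t(K)$ acts in spin $a$ as $J_a(K)/(2a+1)$.

### 2.2 The series $X$

The centre of $U(\mathfrak{sl}_2)$ is the polynomial ring in $C=EF+FE+2H^2$. This element acts as $(d^2-1)/2$ on the irreducible module of dimension $d$. Substituting $C=(d^2-1)/2$ in $Z_t(K)$ gives a series $\Phi_K(d)\in\mathbb C[d][[h]]$. By (C),

$$
\Phi_K(2a+1)=\frac{J_a(K)}{2a+1}, \tag{4}
$$

so $\Phi_K$ is the Melvin–Morton expansion [MM].

The complexified Lorentz algebra is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Let $t^l,t^r$ be the two copies of $t$, and $C^l,C^r$ the two copies of $C$. In the classical representation with parameters $(m,p)$, the Casimir elements act by [GMS]

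$$
C^l=\tfrac12\big((p+m)^2-1\big),\qquad C^r=\tfrac12\big((p-m)^2-1\big).
$$

By definition, $X(m,p,K)$ is the scalar by which $Z_{t^l-t^r}(K)$ acts there.

Rescaling $t$ only rescales $h$. We have fixed the scale for which (4) holds with $q=e^{h/2}$, as (1) requires. The sign convention of [FM] interchanges $J_a(K)$ and $J_a(K^*)$, which does not affect (1).

### 2.3 The state sum

Fix $m\in\mathbb Z$ and put

$$
V=V_{|m|}\oplus V_{|m|+1}\oplus V_{|m|+2}\oplus\cdots .
$$

For integer spins $\alpha$ and $D$, consider the two orthogonal matrices

$$
A_{\sigma\beta}=\langle\alpha,-\sigma;D,m+\sigma\,|\,\beta,m\rangle,\qquad
A'_{\sigma\beta}=\langle D,m+\sigma;\alpha,-\sigma\,|\,\beta,m\rangle .
$$

Their rows are indexed by the $\sigma$ with $|\sigma|\le\alpha$ and $|m+\sigma|\le D$. Their columns are indexed by the spins $\beta\ge|m|$ occurring in $V_\alpha\otimes V_D$. Define an operator $\mathcal R$ on $V\otimes V$ by the finite sums

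$$
P\mathcal R\big|_{V_\alpha\otimes V_\beta}=\sum_{D,\gamma}\Lambda^{\alpha D}_{\gamma\beta}\;\iota_D^{\gamma\alpha}\pi_D^{\alpha\beta},
\qquad
\Lambda^{\alpha D}_{\gamma\beta}=\sum_\sigma A'_{\sigma\gamma}\,q^{2\sigma p}A_{\sigma\beta}. \tag{5}
$$

For $m=0$, this is the Buffenoir–Roche $R$-matrix as given in [FM, §3.1], expanded in $h$. We omit the factors $\mathcal F_\beta/\mathcal F_\gamma$ that appear there, since they only rescale the bases of the $V_\beta$ and cancel in $S_B(p)$.

The operator $\mathcal R$ preserves each $V_\alpha\otimes V$, and Step 1 below shows that it is invertible. Let $x^\alpha_{ij}$ be the matrix unit that sends $v^\alpha_j$ to $v^\alpha_i$ and kills all other basis vectors of all spins. It acts on every module and commutes with every intertwiner. There are unique operators $g^{\alpha,\pm}_{ij}$ on $V$ such that

$$
\mathcal R^{\pm1}=\sum_{\alpha,i,j}x^\alpha_{ij}\otimes g^{\alpha,\pm}_{ij}, \tag{6}
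$$

where $\alpha$ runs over the spins of $V$.

Close all strands of $B$ except the first to the right, obtaining a long knot. A *state* $s$ assigns a triple $(\alpha,i,j)$ to each crossing. Define $T_s:V\to V$ by travelling along the long knot and applying, in order:

- $x^\alpha_{ij}$ when passing over a crossing;
- $g^{\alpha,\pm}_{ij}$ when passing under a crossing of sign $\pm$;
- $G$ along each closing arc.

For a finite module with operators of the form (6), the sum $\sum_sT_s$ is the usual partial quantum trace of the braid operator, with (6) expanded at each crossing. For $V$ the sum is infinite. When $m=0$, the state sum $S_B(p)$ of [FM, §3.2] is the sum over $s$ of the coefficient of $v^0_0$ in $T_sv^0_0$.

**Theorem.** *Let $m\in\mathbb Z$, and let the closure $K$ of $B$ be a knot, with the blackboard framing. For every $v\in V$, the sum $\sum_sT_sv$ converges $h$-adically, and*

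$$
\sum_sT_sv=\frac{(p+m)(p-m)}{[p+m]\,[p-m]}\;X(m,p,K)\,v . \tag{7}
$$

*Moreover,*

$$
X(m,p,K)=\Phi_K(p+m)\,\Phi_{K^*}(p-m). \tag{8}
$$

Taking $m=0$ and $v=v^0_0$ gives (1) for every complex $p$. In that case the framing is irrelevant, because a twist multiplies the two factors of (8) by $q^{(p^2-1)/2}$ and its inverse.

## 3. Proof

### Step 1. One equation determines the $R$-matrix

Define $\varepsilon:V\to\Bbbk$ and a group-like element $\kappa$ by

$$
\varepsilon(v^\beta_k)=\delta_{km}\,e_\beta,\qquad \kappa=q^{2(p-1)H}.
$$

**Lemma 1 (Frobenius reciprocity).** *Let $M$ be a module and $W$ a finite module. Then $f\mapsto(\varepsilon\otimes1)f$ is a bijection from intertwiners $M\to V\otimes W$ to linear maps $M\to W$ that lower weights by $m$. The same holds for $W\otimes V$ and $1\otimes\varepsilon$. Both statements remain true modulo $h$, and after specialising $p$.*

*Proof.* First let $W=\Bbbk$. We may assume $M=V_\beta$. If $m$ is a weight of $V_\beta$, then $V_\beta$ occurs exactly once in $V$. Both spaces of maps are then free of rank one, and the correspondence is multiplication by the unit $e_\beta$. If $m$ is not a weight, both spaces are zero.

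For general $W$, use duality to move $W$ to the source. This replaces $M$ by its tensor product with a dual of $W$, and it commutes with applying $\varepsilon$ to the factor $V$. The same argument works modulo $h$ and after specialisation. ∎

So for each finite module $W$ there is a unique intertwiner $c_W:W\otimes V\to V\otimes W$ with

$$
(\varepsilon\otimes1)\,c_W=\kappa\otimes\varepsilon . \tag{$*$}
$$

It has four properties:

- **(i)** $c_W$ is natural in $W$.
- **(ii)** $c_{W\otimes W'}=(c_W\otimes1)(1\otimes c_{W'})$, and $c_\Bbbk=1$.
- **(iii)** $c_W\equiv P \pmod h$.
- **(iv)** $c_W$ is invertible.

For (i)–(iii), the two sides of each identity are intertwiners that agree after applying $\varepsilon$, so Lemma 1 makes them equal. For (iv), define an intertwiner $\bar c_W:V\otimes W\to W\otimes V$ by $(1\otimes\varepsilon)\bar c_W=\varepsilon\otimes\kappa^{-1}$. The same test shows that $c_W\bar c_W$ and $\bar c_Wc_W$ are identities.

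**Lemma 2.** *For each spin $\alpha$ of $V$, the restriction of $P\mathcal R$ to $V_\alpha\otimes V$ is $c_{V_\alpha}$.*

*Proof.* By (5), $P\mathcal R$ is an intertwiner. So it suffices to check $(*)$ on the spanning vectors $u=\iota^{\alpha\beta}_D(v^D_{m+\sigma})$. If $|\sigma|>\alpha$, both sides vanish for weight reasons. Otherwise, (2) and the orthogonality of $A'$ give

$$
(1\otimes\varepsilon)u=(-q)^{\sigma}e_D\,A_{\sigma\beta}\,v^\alpha_\sigma
$$

and

$$
(\varepsilon\otimes1)P\mathcal Ru
=(-q)^{-\sigma}e_D\sum_\gamma A'_{\sigma\gamma}\Lambda^{\alpha D}_{\gamma\beta}\,v^\alpha_\sigma
=(-q)^{-\sigma}q^{2\sigma p}\,e_D\,A_{\sigma\beta}\,v^\alpha_\sigma .
$$

The second vector is $q^{2\sigma(p-1)}$ times the first, which is $(*)$. ∎

Thus the $g^{\alpha,\pm}_{ij}$ are the matrix entries of $c_{V_\alpha}^{\pm1}$ with respect to the basis of $V_\alpha$. Formula (5) is not needed again.

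### Step 2. Convergence

**Lemma 3.** *If a state $s$ uses the spin $\alpha$, then $T_sV_\beta\subset h^{\alpha-\beta}V$ for all $\beta\le\alpha$.*

*Proof.* Let $\mathcal L=\bigoplus_\gamma h^\gamma V_\gamma\subset V$. We claim that $c_W(W\otimes\mathcal L)=\mathcal L\otimes W$ for every $W=V_\alpha$.

For $W=V_{1/2}$, the intertwiners $c_W^{\pm1}$ change the spin of the factor $V$ by at most $1$, by the Clebsch–Gordan rule. By (iii), the components that change it are divisible by $h$. This proves the claim for $V_{1/2}$. It passes to tensor powers by (ii), and to their direct summands by (i).

Hence all the operators $g^{\pm}$ preserve $\mathcal L$, as do the matrix units and $G$. Now apply the factors of $T_s$ one at a time to a vector of $h^\beta V_\beta\subset\mathcal L$. Just after the factor $x^\alpha_{ij}$, the vector lies in $\mathcal L\cap V_\alpha=h^\alpha V_\alpha$. It remains divisible by $h^\alpha$ from then on. ∎

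Only finitely many states have all their spins below a given bound. So, for each $N$, all but finitely many terms $T_sv$ lie in $h^NV$. This proves convergence.

### Step 3. For integer $p$, the knot splits into two layers

**Lemma 4.** *Let $v\in V_\beta\subset V$, and set $p$ equal to an integer greater than $\beta$. Define spins $a,b$ by $2a+1=p+m$ and $2b+1=p-m$. Then only finitely many $T_sv$ are nonzero, and*

$$
\sum_sT_sv=\frac{J_a(K)}{[2a+1]}\,\frac{J_b(K^*)}{[2b+1]}\;v . \tag{9}
$$

*Proof.* We have $a-b=m$ and $a+b=p-1$. Put

$$
Y=V_a\otimes V_b\cong V_{|m|}\oplus\dots\oplus V_{p-1}.
$$

For a finite module $W$, let

$$
c'_W=(1\otimes\check R_{V_b,W}^{-1})(\check R_{W,V_a}\otimes1):\ W\otimes Y\to Y\otimes W .
$$

This is the tangle in which $W$ passes over the $a$-strand and under the $b$-strand. It is natural in $W$. Define $g^{\alpha,\pm}_{ij}$ on $Y$ as the matrix entries of $(c'_{V_\alpha})^{\pm1}$, and let $T'_s:Y\to Y$ be the corresponding products.

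*Comparing $Y$ with $V$.* Write $\xi_i$ for the coordinate functional of weight $i$, and put $\phi=\xi_a\otimes\xi_{-b}$. We have $\xi_aF=0$ on $V_a$ and $\xi_{-b}E=0$ on $V_b$. So these functionals kill every term with $n\ge1$ in (3), and

$$
(\xi_a\otimes1)\,\check R_{W,V_a}=q^{2aH}\otimes\xi_a,\qquad
(\xi_{-b}\otimes1)\,\check R^{-1}_{V_b,W}=q^{2bH}\otimes\xi_{-b}.
$$

The second identity is a rearrangement of $(1\otimes\xi_{-b})\check R_{V_b,W}=\xi_{-b}\otimes q^{-2bH}$. Since $a+b=p-1$, the two identities give

$$
(\phi\otimes1)\,c'_W=\kappa\otimes\phi . \tag{$*'$}
$$

The functional $\phi$ is supported in weight $m$, so Lemma 1 gives an intertwiner $\theta:Y\to V$ with $\varepsilon\theta=\phi$. By $(*)$ and $(*')$, the intertwiners $c_W(1\otimes\theta)$ and $(\theta\otimes1)c'_W$ both become $\kappa\otimes\phi$ after applying $\varepsilon\otimes1$. They are therefore equal.

Thus $\theta$ intertwines the operators $g^\pm$. It also intertwines the matrix units and $G$, so

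$$
T_s\theta=\theta T'_s\qquad\text{for every state }s. \tag{10}
$$

The map $\theta$ is injective. Indeed, its kernel is $U$-stable and is killed by $\xi_a\otimes\xi_{-b}$. Composing this functional repeatedly with $F$ shows that every $\xi_a\otimes\xi_l$ kills the kernel. Composing with $E$ then shows, by descending induction on $i$, that every $\xi_i\otimes\xi_l$ does.

So $\theta(Y)$ contains a nonzero multiple of $v$. Since $V$ is torsion-free, (10) reduces the lemma to computing $\sum_sT'_s$ on $Y$.

*Computing on $Y$.* The sum is finite, because $x^\alpha_{ij}=0$ on $Y$ for $\alpha\ge p$. It is the partial quantum trace of $B$ for the braiding $c'_Y$. By (B), it is the invariant of a tangle obtained by doubling the long knot diagram, with the left copy coloured $a$ and the right copy coloured $b$.

In $c'_Y$, both strands of the first pair pass over the $a$-strand and under the $b$-strand of the second pair. So at a doubled positive crossing:

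- the $a$–$a$ crossing is the original crossing;
- the $b$–$b$ crossing is the opposite crossing;
- at both mixed crossings, the $b$-strand is on top.

Taking inverses gives the same three statements at a doubled negative crossing.

The tangle is therefore a long copy of $K$ coloured $a$, with a long copy of $K^*$ coloured $b$ lying in a layer above it. Slide the upper layer to the right. The two framed long knots now stand side by side, so by (B) the tangle acts as the scalar in (9). ∎

### Step 4. Conclusion

Expanding $t^l-t^r$ on each chord of a chord diagram gives

$$
\varphi_{t^l-t^r}=(\varphi_t\otimes\varphi_{-t})\circ\Delta ,
$$

where $\Delta$ sums over all ways of dividing the chords between two copies of the circle. By (C),

$$
Z_{t^l-t^r}(K)=Z_t(K)\otimes Z_{-t}(K)=Z_t(K)\otimes Z_t(K^*).
$$

Substituting the values of $C^l$ and $C^r$ proves (8).

Now fix $v\in V_\beta$. By (4) and (8), Lemma 4 says that (7) holds whenever $p$ is an integer greater than $\beta$. By Lemma 3, the left side of (7) is a finite sum modulo $h^N$. So, modulo $h^N$, every coordinate of the difference of the two sides is a polynomial in $p$ and $h$. It vanishes for infinitely many values of $p$, and hence is zero. As $N$ is arbitrary, (7) follows. ∎
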